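\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\proj}{proj}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\OL}{\mathcal{OL}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\op}{\mathrm{op}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An $\OL_1$ space without the CBAP]{An $\OL_1$ Space without the Completely Bounded Approximation Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a separable $\OL_1$ space that fails the completely bounded approximation property. Its dual is completely complemented in $\mathcal B(H)$ but is not semidiscrete, so Connes' theorem has no isomorphic version for dual operator spaces. The construction combines the canonical map of a matrix set with a tower of finite graphs. At the other endpoint we obtain a positive result: every $\lambda$-nuclear operator space is $\lambda$-locally reflexive, and its dual has the completely bounded approximation property.
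\end{abstract}

\maketitle

\section{Introduction}

A Banach space is an $\mathcal L_p$ space if it is the closure of a directed union of subspaces uniformly isomorphic to the spaces $\ell_p^n$. Lindenstrauss and Rosenthal \cite{LR} showed that these subspaces can be chosen uniformly complemented, so every $\mathcal L_p$ space has the bounded approximation property.

Effros and Ruan \cite{ER-OL} carried the definition over to operator spaces. Their $\OL_p$ spaces are obtained by replacing $\ell_p^n$ with the $L_p$ spaces of finite-dimensional $C^*$-algebras. Junge, Nielsen, Ruan and Xu \cite{JNRX} developed the theory of the subclass in which complementation is assumed. The basic question is whether that assumption has any force:
\[
\textit{Does every $\OL_p$ space have the completely bounded approximation property (CBAP)?}
\]
For $p=\infty$ the answer is yes, because matrix algebras are injective. For $1<p<\infty$, $p\ne2$, a negative answer was recently given by Fang, Huang and Xu \cite{FHX}.

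To our knowledge the case $p=1$ has remained open, and the known results there are positive. The dual of an $\OL_1$ space is completely complemented in $\mathcal B(H)$; see also \cite{KR}. Effros, Ozawa and Ruan \cite{EOR} proved that a dual operator space which is the range of a completely contractive projection on $\mathcal B(H)$ is a corner of an injective von Neumann algebra. It is therefore semidiscrete, by Connes' theorem \cite{Connes}. This gives the CBAP when the $\OL_1$ constant can be taken arbitrarily close to $1$. It also holds for every $\OL_1$ space that is the predual of a von Neumann algebra, since a completely complemented von Neumann algebra is injective \cite{CS,Pisier-OH}.

We show that the answer for $p=1$ is nevertheless negative (Theorem \ref{thm-main}). Consequently, a dual operator space can be injective up to a constant without being semidiscrete with any constant (Corollary \ref{cor-dual}).

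Our construction is written in the notation of Ch\'avez-Dom\'inguez, Dimant and Galicer \cite[Sec. 8]{CDG}. They encode a completely bounded matrix set $\bK$ in a single map $u_\bK$, defined on an $\ell_1$-sum of finite-dimensional trace classes, and use it to turn compactness of $\bK$ into a factorization property. Matrix sets of finite height play a special role in their duality results. We take for $\bK$ the matrices through which a nilpotent map $R$ lifts locally. The graph of $(1-R)^{-1}u_\bK$ then turns out to be an $\OL_1$ space, with a constant that does not depend on the size of $(1-R)^{-1}$. We arrange that $(1-R)^{-1}$ is very large on a tuple of vectors, and that matrices of any fixed height cannot detect this. The CBAP would force them to.

The paper is organized as follows. Section \ref{sec-prelim} fixes notation. Section \ref{sec-lift} contains the construction just described, which reduces the problem to finding long chains of locally liftable maps.

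Section \ref{sec-graphs} supplies the combinatorial input: a tower of finite graphs in which sparse subgraphs have components of bounded size, while intersections of several such subgraphs are locally trees. The tower is a relative of Gromov's monsters \cite{Gromov} and of Osajda's residually finite non-exact groups \cite{Osajda}. Making all small substructures finite is the theme of Golod's groups and of \cite{EJ}. Our argument borrows walls from \cite{HW}, mod $2$ covers from \cite{AGS}, and the Magnus expansion in partially commuting variables from \cite{DK}, but it is self-contained. Section \ref{sec-failure} turns the graphs into chains of maps and completes the counterexample.

Section \ref{sec-nuclear} treats the dual question. Kirchberg \cite{Kirchberg} and Effros, Ozawa and Ruan \cite{EOR} proved that $1$-nuclear operator spaces are locally reflexive. The CBAP alone does not imply local reflexivity \cite{Ozawa}, and we have found no result on $\lambda$-nuclear operator spaces with $\lambda>1$. We prove that they are $\lambda$-locally reflexive and that their duals have the CBAP (Theorem \ref{thm-nuclear}). This applies to all $\OL_\infty$ spaces. Thus the two endpoints behave differently.

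\section{Notation and preliminaries}\label{sec-prelim}

Our references for operator spaces and operator algebras are \cite{ER,Pisier,BO}. As in \cite{CDG}, the dual of $V$ is $V'$, its matrix unit ball is $\mathbf B_V$, and $\mathcal S_1^n=M_n'$. The commutant of a set $\mathcal X$ of operators is written $\mathcal X^c$.

A matrix $x\in M_{n_x}(V)$ defines a map $\Theta^x:\mathcal S_1^{n_x}\to V$ with $\n{\Theta^x}_{\cb}=\n x$. For a bounded family $\bK$ of matrices over $V$, with repetitions allowed, put
\[
L_\bK=\ell_1\big(\{\mathcal S_1^{n_x}\}_{x\in\bK}\big),\qquad u_\bK:L_\bK\to V,\quad u_\bK(\xi)=\sum_{x\in\bK}\Theta^x(\xi(x)).
\]
Then $\n{u_\bK}_{\cb}=\sup_{x\in\bK}\n x$. A finite $\ell_1$-sum of spaces $\mathcal S_1^n$ will be called a \emph{block}. Every linear map from a block to $V$ is $u_\bK$ for a finite $\bK$. By the Arveson--Wittstock theorem, an $\ell_1$-sum of complete isometries is a complete isometry.

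The space $V$ is an \emph{$\OL_{1,\lambda}$ space} if each finite-dimensional subspace lies in one whose cb-distance to a block is less than $\lambda$. It is an $\OL_1$ space if this holds for some $\lambda$. We write $\Lambda(V)$ for the infimum of the constants $C$ such that $Id_V$ is a point-norm limit of finite rank maps of cb-norm at most $C$. The CBAP means that $\Lambda(V)<\infty$.

We say that $V$ is \emph{$\lambda$-nuclear} if $Id_V$ is a point-norm limit of compositions $V\to M_n\to V$ whose cb-norms have product at most $\lambda$. It is \emph{$\lambda$-locally reflexive} if every complete contraction from a finite-dimensional space into $V''$ is a point-weak$^*$ limit of maps into $V$ of cb-norm at most $\lambda$.

We use the following known facts.
\begin{enumerate}[(a)]
\item The trace class $\mathcal S_1(H)$ is $1$-locally reflexive \cite{EJR}.
\item An injective von Neumann algebra is semidiscrete \cite{Connes}. That is, its identity is a point-weak$^*$ limit of normal unital completely positive (u.c.p.) factorizations through matrix algebras. Injectivity passes to commutants, normal quotients and $\ell_\infty$-sums.
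\item A von Neumann algebra satisfying the polynomial identities of some $M_K$ is subhomogeneous. It is therefore nuclear as a $C^*$-algebra, and injective.
\end{enumerate}

To measure what matrices of height $N$ can detect, let $w=(w_s)_{s\in S}$ be a finite tuple in $V$. Put $|w|=\sum_s\n{w_s}$ and
\[
|w|_{N}=|w|_{N,V}=\sup_{x}\Big\|\sum_s x_s\otimes w_s\Big\|_{M_N\otimes_{\proj}V}=\sup_{x,\psi}\Big|\sum_s\langle\psi(x_s),w_s\rangle\Big|.
\]
Here the $x_s$ are contractions in $M_N$ and $\psi:M_N\to V'$ is a complete contraction. This is a seminorm in $w$, it increases with $N$, and
\[
|w|_N\le|w|,\qquad |Tw|_N\le\n T_{\cb}|w|_N .
\]
A projective norm is an infimum over finite decompositions, and the tuples $x$ form a compact set. Hence, given $N$ and $\varepsilon>0$,
\begin{equation}\label{eq-local}
|w|_{N,G}\le|w|_{N,V}+\varepsilon\quad\text{for all large enough finite-dimensional }G\subseteq V.
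\end{equation}

\begin{lemma}\label{lemma-test}
Suppose that $W$ is the closure of an increasing union of subspaces $W_n$, each at cb-distance at most $5$ from a block. Then $W$ is an $\OL_{1,6}$ space. If $W$ has the CBAP, then every finite tuple $w$ in $W$ satisfies
\[
|w|\le5\Lambda(W)\sup_N|w|_N .
\]
\end{lemma}

\begin{proof}
The first assertion follows from the small perturbation lemma \cite[Lem. 2.13.2]{Pisier}.

Let $v$ be a tuple in a block $L$. The algebra $L'$ is the range of a conditional expectation $\psi$ on some $M_N$. Taking $x_s\in L'$ to norm $v_s$ gives $|v|=|v|_N$.

Now let $C>\Lambda(W)$. Perturbing a finite rank map, we find $T:W\to W_n$ with $\n T_{\cb}\le C$ and $Tw$ as close to $w$ as we like. Write $T=J\alpha$, where $\alpha$ maps $W$ into a block, $\n\alpha_{\cb}\le C$ and $\n J_{\cb}\le5$. For a suitable $N$ we get $|Tw|\le5|\alpha w|=5|\alpha w|_N\le5C|w|_N$.
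\end{proof}

\section{Associating $\OL_1$ spaces to locally liftable maps}\label{sec-lift}

In the classical setting, Lindenstrauss \cite{Lin} obtained a new $\mathcal L_1$ space as the kernel of a quotient map from $\ell_1$ onto $L_1$. Our spaces are also kernels, of maps of the form $(z,\xi)\mapsto z-Rz-u_\bK\xi$. We first describe the maps $R$ that will be used.

\begin{definition}
A linear map $R:Y\to Z$ is \emph{$C$-locally liftable} if for each finite-dimensional $G\subseteq Y$ there are a finite family $\bK$ in $C\mathbf B_Z$ and a complete contraction $\iota:G\to L_\bK$ such that $R|_G=u_\bK\iota$.
\end{definition}

The next lemma is a version for maps of the duality between lifting and injectivity in \cite{KR}.

\begin{lemma}\label{lemma-liftable}
Let $\Phi:\mathcal M\to\mathcal N$ be a normal u.c.p. map between von Neumann algebras. Suppose that it factors through an injective von Neumann algebra by u.c.p. maps, not necessarily normal. Then $\Phi_*:\mathcal N_*\to\mathcal M_*$ is $\frac43$-locally liftable.
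\end{lemma}

\begin{proof}
Represent $\mathcal M\subseteq\mathcal B(H)$. By hypothesis $\Phi$ has a u.c.p. extension $\widetilde\Phi:\mathcal B(H)\to\mathcal N$. Let $G\subseteq\mathcal N_*$ be finite-dimensional. By local reflexivity, $\widetilde\Phi'|_G:G\to\mathcal S_1(H)''$ is a point-weak$^*$ limit of complete contractions into $\mathcal S_1(H)$. Their compositions with the restriction map $\mathcal S_1(H)\to\mathcal M_*$ converge point-weakly to $\Phi_*|_G$.

Take a basis $g_1,\dots,g_p$ of $G$ with dual basis $g_i'$, and $\varepsilon>0$ with $\varepsilon\sum_i\n{g_i'}\le\frac13$. Mazur's theorem and truncation give complete contractions $\iota:G\to\mathcal S_1^d$ and $T:\mathcal S_1^d\to\mathcal M_*$ such that the errors $y_i=\Phi_*g_i-T\iota g_i$ have norm at most $\varepsilon$. Then $\Phi_*|_G$ factors through the block $\mathcal S_1^d\oplus_1\ell_1^p$, by the maps
\[
g\mapsto\big(\iota g,(\varepsilon g_i'(g))_i\big),\qquad(\xi,(\beta_i)_i)\mapsto T\xi+\varepsilon^{-1}\sum_i\beta_iy_i .
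\]
Their cb-norms are at most $\frac43$ and $1$, and it remains to rescale.
\end{proof}

\begin{lemma}\label{lemma-graph}
Let $R:Z\to Z$ be completely bounded and nilpotent, and let $G_1\subseteq G_2\subseteq\cdots$ be finite-dimensional subspaces of $Z$. Let $\bK_0,\bK_1,\dots$ be finite families in $2\mathbf B_Z$, with $\bK_0$ over $G_1$ and $\bK_n$ over $G_n$ for $n\ge1$. Suppose that for $n\geq1$ there are complete contractions $\iota_n:G_n\to L_{\bK_n}$ with $u_{\bK_n}\iota_n=R|_{G_n}$. Let $\bK$ be the disjoint union of the $\bK_n$, and set
\[
L_n=L_{\bK_0}\oplus_1\dots\oplus_1L_{\bK_n},\qquad W=\{(z,\xi)\in Z\oplus_1L_\bK:\ z-Rz=u_\bK\xi\}.
\]
Then the subspaces $W_n=\{(z,\xi)\in W:\xi\in L_n\}$ increase and have dense union. For $n\ge1$,
\[
J_n:L_n\to W_n,\qquad J_n\xi=(u_\bK\xi,\ \xi-\iota_nu_\bK\xi),
\]
is an isomorphism with $\n{J_n}_{\cb}\le5$. Its inverse is the complete contraction $(z,\xi)\mapsto\xi+\iota_nz$.
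\end{lemma}

\begin{proof}
The space $W$ is the graph of the bounded map $(1-R)^{-1}u_\bK$, which gives the density. We have $u_\bK(L_n)\subseteq G_n$ and $R(G_n)\subseteq G_n$. Hence $z\in G_n$ whenever $(z,\xi)\in W_n$, and both formulas make sense.

If $\xi\in L_n$ and $z=u_\bK\xi$, then $u_\bK(\xi-\iota_nz)=z-Rz$, so $J_n\xi\in W_n$. If $(z,\xi)\in W_n$, then $u_\bK(\xi+\iota_nz)=z$. These identities show that the two maps are inverse to each other. Finally, $\n{J_n}_{\cb}\le2+1+2$, and the inverse is the restriction of a complete contraction on $G_n\oplus_1L_n$.
\end{proof}

The bound $5$ does not involve $(1-R)^{-1}$. We exploit this by taking for $R$ a long weighted shift.

\begin{proposition}\label{prop-criterion}
Let $R_j:Z_j\to Z_{j+1}$, $1\le j<k$, be $\frac43$-locally liftable complete contractions. Suppose that a finite tuple $w$ of nonzero vectors in $Z_1$ satisfies
\[
|w|=|R_{k-1}\cdots R_1w|=1,\qquad\sup_N|w|_N\le\tfrac12\left(\tfrac23\right)^k.
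\]
Then there is a space $W$ as in Lemma \ref{lemma-test} with $\Lambda(W)\ge\frac1{75}\left(\frac32\right)^{k-1}$.
\end{proposition}

\begin{proof}
On $Z=Z_1\oplus_1\dots\oplus_1Z_k$ define
\[
R(y_1,\dots,y_k)=\tfrac32(0,R_1y_1,\dots,R_{k-1}y_{k-1}).
\]
We claim that each finite-dimensional $F\subseteq Z$ lies in a finite-dimensional $G$ with $R|_G=u_{\mathbf J}\iota$, where $\iota$ is a complete contraction and $\mathbf J$ is a finite family in $2\mathbf B_G$. Choose finite-dimensional $G^j\subseteq Z_j$ successively. Let $G^j$ contain the $j$-th coordinates of $F$ and, if $j>1$, the entries of a family that lifts $R_{j-1}|_{G^{j-1}}$. Take $G=\bigoplus_jG^j$, and let $\mathbf J$ be the union of these families multiplied by $\frac32$. Let $\iota$ be the direct sum of the liftings, extended by zero on $G^k$. This proves the claim.

Put $z_s=(1-R)^{-1}w_s$. Then
\[
|z|\ge\left(\tfrac32\right)^{k-1},\qquad |z|_{N,Z}\le\sum_{j=0}^{k-1}\left(\tfrac32\right)^j|w|_N\le1 .
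\]
Let $\bK_0$ consist of the $1\times1$ matrices $w_s/\n{w_s}$. There is a tuple $a$ in $L_{\bK_0}$ with $|a|=1$ and $u_{\bK_0}a_s=w_s$. By the claim and \eqref{eq-local}, we can choose $G_n$, $\bK_n$ and $\iota_n$ as in Lemma \ref{lemma-graph} so that also $|z|_{n,G_n}\le2$.

Consider the tuple $\widetilde w_s=(z_s,a_s)$ in the resulting space $W$. We have $|\widetilde w|\ge|z|$. Since $\widetilde w=J_n(a+\iota_nz)$, we also have $|\widetilde w|_n\le5(1+2)=15$ for every $n$. Lemma \ref{lemma-test} gives the conclusion.
\end{proof}

\section{A tower of finite graphs}\label{sec-graphs}

The maps $R_j$ will come from restricting matrices to random subgraphs with components of bounded size. This section constructs the graphs and uses no operator space theory.

Fix a finite set $S$. An \emph{$S$-graph} is a finite graph without loops, with edges labelled by $S$, in which each vertex meets exactly one edge of each label. A \emph{path} is a walk in which consecutive edges have different labels. It may repeat edges. Coverings preserve labels and have fibers of constant size. Functions on the edges of a graph are pulled back to its covers without change of notation.

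\subsection{Unfolding a colored graph}

\begin{definition}
A \emph{colored graph} $(\Omega,c,\sim)$ consists of an $S$-graph $\Omega$, a map $c$ from its edges to a finite set $\mathcal C$ of colors, and a reflexive symmetric relation $\sim$ on $\mathcal C$. We require that every closed walk crosses each color an even number of times.

A connected subgraph is \emph{flat} if its colors are pairwise related. A path $e_1,e_2,\dots$ is \emph{$g$-separated} if
\[
c(e_i)\ne c(e_j)\ \text{ for }0<j-i\le g,\qquad c(e_i)\not\sim c(e_j)\ \text{ for }g\le j-i<2g .
\]
\end{definition}

\begin{lemma}\label{lemma-unfold}
Let $(\Omega,c,\sim)$ be a colored graph and $\mathcal F$ a family of subsets of $\mathcal C$. Let $g,r\ge1$ and $\hat g\ge4g+r$ be integers. There is a colored graph $(\widehat\Omega,\hat c,\approx)$ covering $\Omega$ such that:
\begin{enumerate}[(a)]
\item $c$ is a function of $\hat c$.
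\item The preimage of a flat subgraph $H\subseteq\Omega$ is a disjoint union of copies of $H$.
\item A connected subgraph of $\widehat\Omega$ whose $c$-colors lie in one member of $\mathcal F$ is flat.
\item Suppose that a path in $\widehat\Omega$ has $g$-separated projection, and that no $r$ consecutive edges have their $c$-colors in one member of $\mathcal F$. Then the path is $\hat g$-separated.
\end{enumerate}
\end{lemma}

\begin{proof}
Call two words in $\mathcal C$ equivalent if they differ by a sequence of swaps of adjacent, distinct, related letters. The classes form a monoid. Let $\mathcal A$ be its algebra over $\mathbb F_2$, modulo the span of the classes which are longer than $2\hat g$ or contain a word with two equal adjacent letters. The remaining classes are a basis of the finite algebra $\mathcal A$.

The elements $\gamma_a=1+a$, $a\in\mathcal C$, satisfy $\gamma_a^2=1$, and $\gamma_a\gamma_b=\gamma_b\gamma_a$ if $a\sim b$. For $B\subseteq\mathcal C$ let $\Gamma_B$ be the group generated by the $\gamma_a$ with $a\in B$. Put $\Gamma=\Gamma_{\mathcal C}$ and $\st(a)=\{b:b\sim a\}$. For a word $v=a_1\cdots a_l$, the product $\gamma_v=\gamma_{a_1}\cdots\gamma_{a_l}$ is the class of $v$ plus shorter classes. Comparing coefficients gives:
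\begin{itemize}
\item[$(*)$] If $v\ne0$ in $\mathcal A$ and $\gamma_v\in\Gamma_{B_1}\Gamma_{B_2}\Gamma_{B_3}$, then $v$ is equivalent to a word $v_1v_2v_3$ in which the letters of $v_i$ belong to $B_i$.
\end{itemize}

Let $\widetilde\Omega$ be the cover of $\Omega$ with fiber $\Gamma$, in which crossing an edge of color $a$ changes the fiber coordinate from $x$ to $x\gamma_a$. Give that edge the color $\hat c=(a,x\Gamma_{\st(a)})$. This does not depend on the endpoint used, because $a\in\st(a)$. Let $\widehat{\mathcal C}$ be the set of new colors. Two of them are related by $\approx$ if they are equal, or if they both occur on a connected subgraph of $\widetilde\Omega$ whose $c$-colors lie in one member of $\mathcal F$.

Let $\widehat\Omega$ be the cover of $\widetilde\Omega$ with fiber $\mathbb F_2^{\widehat{\mathcal C}}$, in which crossing an edge changes the coordinate indexed by its new color. This is a colored graph, and (a) and (c) are clear.

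(b) A closed walk in $H$ crosses pairwise related colors, each an even number of times. Its word is therefore trivial in $\Gamma$, so $H$ lifts isomorphically to $\widetilde\Omega$. On such a lift, any two fiber coordinates differ by an element of $\Gamma_{c(H)}$, and $c(H)\subseteq\st(a)$ for each $a\in c(H)$. Hence two edges of the lift have the same new color exactly when they have the same old one. Closed walks in the lift thus cross each new color an even number of times, and the lift in turn lifts isomorphically to $\widehat\Omega$.

(d) Let $e_1,e_2,\dots$ be such a path, and put $a_i=c(e_i)$. Swaps never change the order of two positions carrying unrelated letters. Every integer at least $g$ is a sum of integers in $[g,2g)$. Therefore, in any subword of $a_1a_2\cdots$, swaps preserve the order of any two positions at distance at least $g$. If $a_i=a_j$ with $i<j$, then $j-i>g$ and $a_{i+g}\not\sim a_i$, so position $i+g$ always stays between $i$ and $j$. In particular, subwords of length at most $2\hat g$ are nonzero in $\mathcal A$.

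Fix $i<j$ with $j-i<2\hat g$, and let $v=a_{i+1}\cdots a_{j-1}$. If $\hat c(e_i)=\hat c(e_j)$, then $a_i=a_j$ and $\gamma_v\in\Gamma_{\st(a_i)}$. By $(*)$ all letters of $v$ are related to $a_i$. This fails for $a_{i+g}$, so the new colors are different.

Suppose now that $j-i\ge\hat g$ and $\hat c(e_i)\approx\hat c(e_j)$. The fiber coordinates on the connected subgraph witnessing this differ by elements of $\Gamma_B$, for some $B\in\mathcal F$. Hence
\[
\gamma_v\in\Gamma_{\st(a_i)}\Gamma_B\Gamma_{\st(a_j)} .
\]
Rearrange $v$ as $v_1v_2v_3$ using $(*)$. The interval $[i+2g,j-2g]$ contains at least $r$ integers, so it contains some $p$ with $a_p\notin B$. Position $p$ must lie in $v_1$ or $v_3$. In the first case position $i+g$, which precedes it, lies in $v_1$, and so $a_{i+g}\sim a_i$. In the second case we get $a_{j-g}\sim a_j$ in the same way. Both contradict $g$-separation.
\end{proof}

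\subsection{Random sparse subgraphs}

Fix integers $k\ge1$ and $t\ge2$, and put
\[
q=t^4,\qquad |S|=D=t^2q^k .
\]
We construct colored graphs $\Omega_0\leftarrow\Omega_1\leftarrow\cdots$ with colorings $c_n$ and color sets $\mathcal C_n$. We also construct integers $g_n$, increasing integers $r_n$, and, for $n\ge1$, maps $h_n:\mathcal C_n\to\{1,\dots,m_n\}$ with $m_n$ a multiple of $q$. We regard $h_n$ as a function on the edges of every $\Omega_p$ with $p\ge n$. The following terms refer to these graphs.
\begin{itemize}
\item A set of edges is \emph{$n$-sparse} if $h_n$ takes at most $m_n/q$ values on it.
\item A path is \emph{$n$-generic} if, for $1\le i\le n$, no $r_i$ consecutive edges are $i$-sparse. For $n\le0$ this is no condition.
\item An \emph{$n$-obstacle} is an $(n-1)$-generic, $n$-sparse path with $r_n$ edges. We write $O_n(e)$ for the number of $n$-obstacles through the edge $e$.
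\item An edge is \emph{$n$-exceptional} if it lies on a path with at most $r_{n-1}$ edges on which $c_n$ is injective and $h_n$ is not.
\end{itemize}
Note that at most $2rD^{r-1}$ paths with $r$ edges pass through a given edge.

Let $\Omega_0$ be the cube $\mathbb F_2^S$, colored by its labels, with equality as the relation. Put $g_0=1$ and $r_0=2$. Every path in $\Omega_0$ is $g_0$-separated.

At stage $n\ge1$, first choose a multiple $m_n$ of $q$ so large that a uniformly random $h_n$ makes any given edge $n$-exceptional with probability at most $2^{-n-2}$. The bound on the number of paths shows that this requires only knowledge of $D$ and $r_{n-1}$. Since $D<q^{k+1}$, we can next choose $r_n>r_{n-1}$ with
\begin{equation}\label{eq-rn}
2r_nD^{r_n-1}\,2^{m_n}q^{-r_n}\,q^{-k(r_n-1)}\le2^{-n-2}/t .
\end{equation}
Put $g_n=4g_{n-1}+r_n$. Obtain $\Omega_n$ from $\Omega_{n-1}$ by Lemma \ref{lemma-unfold}, with $g=g_{n-1}$, $r=r_{n-1}$ and $\hat g=g_n$. Take for $\mathcal F$ all subsets of $\mathcal C_{n-1}$ on which some $h_i$, $1\le i<n$, takes at most $m_i/q$ values. By induction and part (d),
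\begin{equation}\label{eq-sep}
\text{every $(n-1)$-generic path in $\Omega_n$ is $g_n$-separated.}
\end{equation}

In particular, an $(n-1)$-generic path with $r_n$ edges has distinct $c_n$-colors. For a random $h_n$ it is $n$-sparse with probability at most $2^{m_n}q^{-r_n}$. By \eqref{eq-rn} and Markov's inequality we can fix $h_n$ so that, for a uniformly chosen edge $e$ of $\Omega_n$,
\begin{equation}\label{eq-hash}
\mathbb P(e\text{ is $n$-exceptional})\le2^{-n},\qquad q^{-k(r_n-1)}\,\mathbb E\,O_n(e)\le2^{-n}/t .
\end{equation}
The same estimates then hold in every $\Omega_p$ with $p\geq n$. This completes the construction.

Let $0\le j\le k$, and let $\bn=(n_j,\dots,n_k)$ be a strictly increasing tuple of positive integers. For $j\le i<k$ choose independently and uniformly a subset $\omega_i\subseteq\{1,\dots,m_{n_i}\}$ of size $m_{n_i}/q$. Let $H_\omega$ be the spanning subgraph of $\Omega_{n_k}$ formed by the edges $e$ with $h_{n_i}(e)\in\omega_i$ for all these $i$. Each edge belongs to $H_\omega$ with probability $q^{j-k}$.

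\begin{proposition}\label{prop-graphs}
The graphs $H_\omega$ have the following properties.
\begin{enumerate}[(a)]
\item If $j<k$, the components of $H_\omega$ have size bounded in terms of $n_j$ alone.
\item Let $j=0$ and $l\ge1$, and let $n_0$ be large enough in terms of $l$. Then each $H_\omega$ has a subgraph $H_\omega^\circ$ of maximal degree at most $t^3$, with no cycles of length at most $2l$, such that the numbers of edges satisfy
\[
\mathbb E|H_\omega\setminus H_\omega^\circ|\le\frac4t\,\mathbb E|H_\omega| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $H$ be a connected $n$-sparse subgraph of $\Omega_p$, where $p\ge n+2$. Its projection to $\Omega_{p-1}$ is flat by Lemma \ref{lemma-unfold}(c). By Lemma \ref{lemma-unfold}(b), the projection is injective on $H$. Repeating this, $H$ embeds in $\Omega_{n+1}$. Since $H_\omega$ is $n_j$-sparse, its components have at most as many vertices as $\Omega_{n_j+1}$.

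(b) Choose $I\ge1$ with $r_I\ge2l$, and assume that $n_0>I$ and $2^{1-n_0}\le1/t$. Delete from $H_\omega$ the edges at vertices of degree greater than $t^3$. Also delete the edges of all $i$-obstacles contained in $H_\omega$, for $i\le I$. Call the result $H_\omega^\circ$.

By induction on $i$, every path in $H_\omega^\circ$ is $i$-generic for $i\le I$. By \eqref{eq-sep}, such a path cannot repeat an edge within $r_I$ steps. Hence $H_\omega^\circ$ has no cycles of length at most $2l$.

Choose an edge $e$ of $\Omega_{n_k}$ uniformly, and condition on $e\in H_\omega$; the edge remains uniformly distributed. By \eqref{eq-hash}, it is $n_i$-exceptional for some $i<k$ with probability at most $1/t$.

Suppose that it is not. The obstacles under consideration have distinct $c_{n_i}$-colors, and so do pairs of adjacent edges. Thus every $h_{n_i}$ is injective on those that contain $e$. Such a set of $r$ edges lies in $H_\omega$ with conditional probability at most $q^{-k(r-1)}$. By \eqref{eq-hash}, obstacles contribute at most $\sum_i2^{-i}/t\le1/t$ to the probability that $e$ is deleted. The expected number of other edges of $H_\omega$ at a given endpoint of $e$ is at most $Dq^{-k}=t^2$. By Markov's inequality, the two endpoints contribute at most $2/t$. The total is at most $4/t$.
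\end{proof}

\section{Failure of the approximation property}\label{sec-failure}

We now produce the data required in Proposition \ref{prop-criterion}. Bounded components will give local liftability, and the absence of short cycles will make $|w|_N$ small.

\begin{proposition}\label{prop-chain}
For every $k\ge2$ and $\delta>0$ there are von Neumann algebras $\mathcal N_1,\dots,\mathcal N_k$, $\frac43$-locally liftable complete contractions $R_j:(\mathcal N_j)_*\to(\mathcal N_{j+1})_*$, and a finite tuple $w$ of nonzero vectors in $(\mathcal N_1)_*$ such that
\[
|w|=|R_{k-1}\cdots R_1w|=1,\qquad\sup_N|w|_N\le\delta .
\]
\end{proposition}

\begin{proof}
Take $t$ with $4/t+2/\sqrt t\le\delta$, and use the graphs of Section \ref{sec-graphs}. For $\bn=(n_j,\dots,n_k)$ and each $\omega$, consider the algebra of matrices indexed by the vertices of $\Omega_{n_k}$ that are block diagonal with respect to the components of $H_\omega$. Let $A(\bn)$ be the direct sum of these algebras over $\omega$, and let $\tau$ be the average of their normalized traces. For $j=k$ we take the full matrix algebra.

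Let $u_s\in A(\bn)$ be given by the adjacency matrices of the edges of $H_\omega$ labelled $s$. It is a self-adjoint partial isometry with $\tau(u_s^2)=q^{j-k}$. Thus the functional
\begin{equation}\label{eq-w}
w_s(a)=\frac{q^{k-j}}{D}\,\tau(au_s)
\end{equation}
has norm $1/D$. For $j<k$, compression to the smaller components defines a trace-preserving u.c.p. map
\begin{equation}\label{eq-compress}
A(n_{j+1},\dots,n_k)\to A(n_j,\dots,n_k).
\end{equation}
Averaging over $\omega_j$ shows that it pulls the functional $w_s$ on the right back to the functional $w_s$ on the left.

Fix a free ultrafilter on $\mathbb N$. Let $\mathcal N_j$ be the iterated tracial ultraproduct of the algebras $A(n_j,\dots,n_k)$, taken first over $n_k$, then over $n_{k-1}$, and last over $n_j$. Only increasing tuples matter here. For $j<k$, let $\mathcal P_{j,n}$ be the algebra obtained before the last step, with $n_j=n$. By Proposition \ref{prop-graphs}(a), $\mathcal P_{j,n}$ satisfies the polynomial identities of a matrix algebra. It is therefore nuclear and injective.

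The maps \eqref{eq-compress} induce trace-preserving u.c.p. maps
\[
\Phi_{j,n}:\mathcal N_{j+1}\to\mathcal P_{j,n},\qquad\Phi_j=(\Phi_{j,n})_n:\mathcal N_{j+1}\to\mathcal N_j .
\]
Being trace-preserving, they are normal. The map $\Phi_j$ factors through the injective algebra $\ell_\infty(\{\mathcal P_{j,n}\}_n)$. By Lemma \ref{lemma-liftable}, $R_j=(\Phi_j)_*$ is $\frac43$-locally liftable.

Formula \eqref{eq-w} defines normal functionals of norm $1/D$ on all these algebras, and the preadjoints carry them to one another. Let $w$ be the resulting tuple in $(\mathcal N_1)_*$. Then $|w|=|R_{k-1}\cdots R_1w|=1$.

It remains to estimate $|w|_N$. Fix $l$, take $n=n_0$ large enough for Proposition \ref{prop-graphs}(b), and put $\mathcal P=\mathcal P_{0,n}$. The tuple $w$ is the image under $(\Phi_{0,n})_*$ of the tuple $t^{-2}\tau(\,\cdot\,u_s)$ in $\mathcal P_*$. So it suffices to bound
\[
t^{-2}\Big|\sum_s\tau(\psi(x_s)u_s)\Big|
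\]
for contractions $x_s\in M_N$ and a complete contraction $\psi:M_N\to\mathcal P$.

Let $u_s^\circ\in\mathcal P$ be defined like $u_s$, using $H_\omega^\circ$. Then
\[
\sum_s\n{u_s-u_s^\circ}_1\le\frac4t\sum_s\n{u_s}_1=4t ,
\]
so replacing $u_s$ by $u_s^\circ$ costs at most $4/t$.

Consider the functional $f(x\otimes b^{\op})=\tau(\psi(x)b)$ on $M_N\otimes\mathcal P^{\op}$. Since $\mathcal P$ is nuclear, $a\otimes b^{\op}\mapsto\tau(ab)$ is a state on $\mathcal P\otimes_{\min}\mathcal P^{\op}$. Hence $\n f\le1$. The density of $f$ with respect to the normalized trace is $N\sum_{i,j}E_{ji}\otimes\psi(E_{ij})^{\op}$, which has $L_1$-norm at most $1$ and operator norm at most $N^3$. H\"older's inequality gives
\[
|f(y)|\le N^{3/(2l)}\n y_{2l}\qquad(y\in M_N\otimes\mathcal P^{\op}).
\]
Apply this to $y=\sum_sx_s\otimes(u_s^\circ)^{\op}$. We have
\[
\n y_{2l}^{2l}\le\sum_{s_1,\dots,s_{2l}}\tau(u^\circ_{s_1}\cdots u^\circ_{s_{2l}}),
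\]
and the right side is a limit of average numbers of closed walks of length $2l$ from a vertex of $H_\omega^\circ$. The edges of such a walk form a tree, so the walk makes $l$ steps away from its starting point and $l$ forced steps back. There are at most $\binom{2l}{l}t^{3l}$ of them, and $\n y_{2l}\le2t^{3/2}$. Therefore
\[
|w|_N\le\frac4t+N^{3/(2l)}\frac2{\sqrt t}.
\]
Letting $l\to\infty$ finishes the proof.
\end{proof}

We can now answer the question in the introduction for $p=1$.

\begin{theorem}\label{thm-main}
There is a separable $\OL_{1,6}$ space that fails the completely bounded approximation property.
\end{theorem}

\begin{proof}
Propositions \ref{prop-chain} and \ref{prop-criterion} give spaces $W^{(k)}$ as in Lemma \ref{lemma-test} with $\Lambda(W^{(k)})\to\infty$. Let $W$ be their $\ell_1$-sum. The subspaces $W_n=\ell_1(\{W_n^{(k)}\}_{k\le n})$ increase, have dense union, and are at cb-distance at most $5$ from blocks. So $W$ is a separable $\OL_{1,6}$ space. Each $W^{(k)}$ is completely contractively complemented in $W$, and hence $\Lambda(W)=\infty$.
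\end{proof}

\begin{corollary}\label{cor-dual}
There is a dual operator space $V\subseteq\mathcal B(H)$ which is the range of a projection of cb-norm at most $5$, and whose identity is not a point-weak$^*$ limit of compositions $V\to M_n\to V$ with uniformly bounded product of cb-norms.
\end{corollary}

\begin{proof}
Let $V=W'$. Each $W_n'$ is at cb-distance at most $5$ from a finite-dimensional $C^*$-algebra. So the restriction map $V\to W_n'$ extends to $\mathcal B(H)$ with cb-norm at most $5$. A pointwise limit of these extensions is the required projection.

Suppose that there were compositions as in the statement. Since $M_n(W)''=M_n(V')$, we could take the maps $V\to M_n$ to be weak$^*$ continuous. The preadjoints would then converge point-weakly to $Id_W$, and Mazur's theorem would give the CBAP for $W$.
\end{proof}

\section{Local reflexivity of $\lambda$-nuclear spaces}\label{sec-nuclear}

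In the Banach case, the dual of an $\mathcal L_\infty$ space is complemented in an $L_1$ space. The proof relies on local reflexivity, which operator spaces may lack. In this section we obtain both properties for $\lambda$-nuclear spaces. The main step converts a completely bounded idempotent into a u.c.p. map with many fixed points.

Let $X\subseteq A=\mathcal B(H)$ be $\lambda$-nuclear, and let $M=A''$ be the bidual of $A$. Extending the approximating maps, we get complete contractions $\phi_\alpha:A\to M_{n_\alpha}$ and maps $\psi_\alpha:M_{n_\alpha}\to X$ with $\n{\psi_\alpha}_{\cb}\le\lambda$ and $\psi_\alpha\phi_\alpha\to Id$ on $X$. Let $P:A\to M$ be a point-weak$^*$ cluster point of the maps $\psi_\alpha\phi_\alpha$, and let $Q:M\to M$ be its normal extension. Then $Q$ is a projection onto $X^{\perp\perp}=X''$ with $\n Q_{\cb}\le\lambda$.

Representations are unital, and $\bar\pi$ denotes the normal extension of $\pi$.

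\begin{lemma}\label{lemma-dilation}
Let $\pi:A\to\mathcal B(K)$ be a representation, and put $N=\pi(A)^c$. There are commuting representations $\hat\pi$ of $A$ and $\theta$ of $N$ on a Hilbert space $\widehat K$, with $\theta$ normal, such that:
\begin{enumerate}[(a)]
\item $\bar\pi(P(a))=\lambda y^*\hat\pi(a)x$ for contractions $x,y:K\to\widehat K$ satisfying $\theta(b)x=xb$ and $\theta(b)y=yb$ for $b\in N$.
\item $\theta$ extends to a u.c.p. map $\widetilde\theta:\mathcal B(K)\to\hat\pi(A)^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Thm. 8.3]{Paulsen}, $\phi_\alpha$ and $\psi_\alpha/\lambda$ are the upper right corners of corner-preserving u.c.p. maps $M_2(A)\to M_2(M_{n_\alpha})\to M_2(A)$. Compose these with $a\mapsto\left(\begin{smallmatrix}a&a\\a&a\end{smallmatrix}\right)$ and pass to a limit. We obtain a completely positive map $\Psi:A\to M_2(M)$ with unital diagonal corners and upper right corner $P/\lambda$. It is a point-weak$^*$ limit of completely positive factorizations through matrix algebras.

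Let $(\hat\pi,\widehat K,U)$ be the minimal Stinespring dilation of $\bar\pi_2\Psi:A\to\mathcal B(K\oplus K)$. Arveson's commutant lifting theorem \cite[Thm. 1.3.1]{Arveson} gives a normal representation $\theta$ of $N$, commuting with $\hat\pi$, such that $\theta(b)U=U(b\oplus b)$. The restrictions of $U$ to the two copies of $K$ give (a).

For $\zeta\in K\oplus K$, the positive functional
\[
a\otimes b\mapsto\langle\hat\pi(a)\theta(b)U\zeta,U\zeta\rangle=\langle\bar\pi_2\Psi(a)(b\oplus b)\zeta,\zeta\rangle
\]
is a limit of positive functionals that factor through $M_{2n_\alpha}\otimes N$. It is therefore continuous on $A\otimes_{\min}N$. The vectors $U\zeta$ generate $\widehat K$, so $\hat\pi\times\theta$ is continuous for the minimal norm. Extend it to a u.c.p. map on $A\otimes_{\min}\mathcal B(K)$. Since $A\otimes1$ is in the multiplicative domain, the restriction to $1\otimes\mathcal B(K)$ gives (b).
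\end{proof}

\begin{proposition}\label{prop-injective}
There are an injective von Neumann algebra $\mathcal R$, a normal $*$-homomorphism $\pi_1:M\to\mathcal R$ and a normal map $\beta:\mathcal R\to M$ such that $Q=\beta\pi_1$. Moreover, $\beta/\lambda$ is an off-diagonal corner of a completely positive map $\mathcal R\to M_2(M)$ with contractive diagonal corners.
\end{proposition}

\begin{proof}
Let $M\subseteq\mathcal B(K_0)$ be the universal representation, and put $C=M^c$. Lemma \ref{lemma-dilation} gives commuting representations $\pi$ of $A$ and $\sigma$ of $C$ on a space $K$. It also gives contractions $x_0,y_0:K_0\to K$, intertwining the actions of $C$, with
\begin{equation}\label{eq-Q}
Q(a)=\lambda y_0^*\bar\pi(a)x_0\qquad(a\in M).
\end{equation}
Thus the functionals
\begin{equation}\label{eq-coeff}
a\otimes c\mapsto\langle P(a)c\zeta,\zeta'\rangle\qquad(\zeta,\zeta'\in K_0)
\end{equation}
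are coefficients of the representation $\rho=\pi\times\sigma$ of $A\otimes_{\max}C$. Let $e$ be the smallest central projection of $(A\otimes_{\max}C)''$ that supports all of them. Cutting $K$, $x_0$ and $y_0$ by $\bar\rho(e)$ preserves \eqref{eq-Q}. So we may assume that the central cover of $\rho$ is at most $e$.

Now apply Lemma \ref{lemma-dilation} to this $\pi$, noting that $\sigma(C)\subseteq N$. Since $P=QP$,
\[
P(a)=\lambda^2(yy_0)^*\hat\pi(a)\,xx_0 .
\]
Hence the functionals \eqref{eq-coeff} are also coefficients of $\hat\rho=\hat\pi\times\theta\sigma$, and the central cover of $\hat\rho$ dominates $e$. It follows that $\rho$ is contained in a multiple of $\hat\rho$. After replacing $\widehat K$ by a multiple, we have an isometry $v:K\to\widehat K$ with
\[
v\pi(a)=\hat\pi(a)v,\qquad v\sigma(c)=\theta(\sigma(c))v .
\]
The factor $\lambda^2$ has disappeared, and this is the purpose of the argument.

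The map $T=v^*\widetilde\theta(\cdot)v$ is u.c.p. from $\mathcal B(K)$ to $N$. It is normal on $N$ and fixes $\sigma(C)$. Its fixed point space $\mathcal E\subseteq N$ is thus weak$^*$ closed. Any point-weak$^*$ cluster point $E$ of the averages $\frac1n\sum_{i=1}^nT^i$ is a u.c.p. projection of $\mathcal B(K)$ onto $\mathcal E$. With the Choi--Effros product $E(bb')$ \cite{CE}, the space $\mathcal E$ is an injective $C^*$-algebra. Being a dual space, it is a von Neumann algebra with the same weak$^*$ topology. The inclusion $\mathcal E\to N$ is normal and u.c.p., and $\sigma(C)$ lies in its multiplicative domain.

Let $(\vartheta,K_1,U)$ be the minimal Stinespring dilation of this inclusion. Then $\vartheta$ is normal and $\vartheta(\sigma(c))U=U\sigma(c)$. The algebra $\mathcal R=\vartheta(\mathcal E)^c$ is injective. Commutant lifting gives a normal $*$-homomorphism $\pi_1:M\to\mathcal R$ with $\pi_1(a)U=U\bar\pi(a)$. Define
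\[
\beta(r)=\lambda(Uy_0)^*r\,Ux_0 .
\]
Both $Ux_0$ and $Uy_0$ intertwine $c\in C$ with $\vartheta(\sigma(c))$. So $\beta$ takes values in $C^c=M$ and has the stated form. Finally, $\beta\pi_1=Q$ by \eqref{eq-Q}.
\end{proof}

\begin{theorem}\label{thm-nuclear}
Let $X$ be a $\lambda$-nuclear operator space.
\begin{enumerate}[(a)]
\item $X$ is $\lambda$-locally reflexive.
\item The identity of $X'$ factors through the predual of an injective von Neumann algebra, with product of cb-norms at most $\lambda^2$. In particular, $\Lambda(X')\le\lambda^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $F$ be finite-dimensional and $T:F\to X''$ a complete contraction. Then $T=\beta\pi_1T$. By semidiscreteness of $\mathcal R$, it is a point-weak$^*$ limit of maps $\beta\psi\phi\pi_1T$, with $\phi:\mathcal R\to M_n$ and $\psi:M_n\to\mathcal R$ u.c.p.

The map $\beta\psi/\lambda$ is a corner of a completely positive map $M_n\to M_2(M)$ with contractive diagonal corners. Taking the square root of the Choi matrix of that map, we can write $\beta\psi(x)=\lambda a^*(1\otimes x)b$, where $a$ and $b$ are finite contractive columns over $M$. By Kaplansky's theorem they are strong limits of contractive columns over $A$. Hence $T$ is a point-weak$^*$ limit of maps $F\to A$ of cb-norm at most $\lambda$.

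Thus $T$ has norm at most $\lambda$ in $(F'\otimes_{\min}A)''$. It belongs to $F'\otimes X^{\perp\perp}=(F'\otimes_{\min}X)^{\perp\perp}$, so it has the same norm in $(F'\otimes_{\min}X)''$. Goldstine's theorem gives (a).

(b) The weak$^*$ continuous maps $\pi_1|_{X''}:X''\to\mathcal R$ and $Q\beta:\mathcal R\to X''$ compose to the identity, and their cb-norms are at most $1$ and $\lambda^2$. Take preadjoints. Semidiscreteness and Mazur's theorem give $\Lambda(\mathcal R_*)=1$, and so $\Lambda(X')\le\lambda^2$.
\end{proof}

Finite-dimensional $C^*$-algebras are injective, so every $\OL_\infty$ space is $\lambda$-nuclear for some $\lambda$. We deduce the following.

\begin{corollary}
Every $\OL_\infty$ space is $\lambda$-locally reflexive for some $\lambda$, and its dual has the CBAP. In particular, the space of Theorem \ref{thm-main} is not completely isomorphic to a completely complemented subspace of the dual of an $\OL_\infty$ space.
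\end{corollary}

\begin{remark}
Each summand $W^{(k)}$ in Theorem \ref{thm-main} is completely isomorphic to a space $L_\bK$, so $W$ still has the operator approximation property. We do not know whether an $\OL_1$ space can fail that weaker property. We also do not know whether the constant $6$ can be replaced by every $\lambda>1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arveson} W. Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math. 123 (1969), 141--224.

\bibitem{AGS} G. Arzhantseva, E. Guentner and J. \v Spakula, \emph{Coarse non-amenability and coarse embeddings}, Geom. Funct. Anal. 22 (2012), 22--36.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{CDG} J. A. Ch\'avez-Dom\'inguez, V. Dimant and D. Galicer, \emph{Revisiting operator $p$-compact mappings}, arXiv preprint, 2024.

\bibitem{CE} M.-D. Choi and E. G. Effros, \emph{Injectivity and operator spaces}, J. Funct. Anal. 24 (1977), 156--209.

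\bibitem{CS} E. Christensen and A. M. Sinclair, \emph{On von Neumann algebras which are complemented subspaces of $B(H)$}, J. Funct. Anal. 122 (1994), 91--102.

\bibitem{Connes} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976), 73--115.

\bibitem{DK} G. Duchamp and D. Krob, \emph{The lower central series of the free partially commutative group}, Semigroup Forum 45 (1992), 385--394.

\bibitem{EJR} E. G. Effros, M. Junge and Z.-J. Ruan, \emph{Integral mappings and the principle of local reflexivity for noncommutative $L^1$-spaces}, Ann. of Math. 151 (2000), 59--92.

\bibitem{EOR} E. G. Effros, N. Ozawa and Z.-J. Ruan, \emph{On injectivity and nuclearity for operator spaces}, Duke Math. J. 110 (2001), 489--521.

\bibitem{ER-OL} E. G. Effros and Z.-J. Ruan, \emph{$\mathcal{OL}_p$ spaces}, Contemp. Math. 228 (1998), 51--77.

\bibitem{ER} E. G. Effros and Z.-J. Ruan, \emph{Operator spaces}, Oxford Univ. Press, 2000.

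\bibitem{EJ} M. Ershov and A. Jaikin-Zapirain, \emph{Groups of positive weighted deficiency and their applications}, J. Reine Angew. Math. 677 (2013), 71--134.

\bibitem{FHX} K. Fang, J. Huang and R. Xu, \emph{Approximation properties and local matrix structure in noncommutative $L_p$-spaces}, arXiv:2611.40930.

\bibitem{Gromov} M. Gromov, \emph{Random walk in random groups}, Geom. Funct. Anal. 13 (2003), 73--146.

\bibitem{HW} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem{JNRX} M. Junge, N. J. Nielsen, Z.-J. Ruan and Q. Xu, \emph{$\mathcal{COL}_p$ spaces---the local structure of non-commutative $L_p$ spaces}, Adv. Math. 187 (2004), 257--319.

\bibitem{Kirchberg} E. Kirchberg, \emph{On subalgebras of the CAR-algebra}, J. Funct. Anal. 129 (1995), 35--63.

\bibitem{KR} S.-H. Kye and Z.-J. Ruan, \emph{On the local lifting property for operator spaces}, J. Funct. Anal. 168 (1999), 355--379.

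\bibitem{Lin} J. Lindenstrauss, \emph{On a certain subspace of $\ell_1$}, Bull. Acad. Polon. Sci. 12 (1964), 539--542.

\bibitem{LR} J. Lindenstrauss and H. P. Rosenthal, \emph{The $\mathcal L_p$ spaces}, Israel J. Math. 7 (1969), 325--349.

\bibitem{Osajda} D. Osajda, \emph{Residually finite non-exact groups}, Geom. Funct. Anal. 28 (2018), 509--517.

\bibitem{Ozawa} N. Ozawa, \emph{On the lifting property for universal $C^*$-algebras of operator spaces}, J. Operator Theory 46 (2001), 579--591.

\bibitem{Paulsen} V. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge Univ. Press, 2002.

\bibitem{Pisier-OH} G. Pisier, \emph{The operator Hilbert space $OH$, complex interpolation and tensor norms}, Mem. Amer. Math. Soc. 122 (1996), no. 585.

\bibitem{Pisier} G. Pisier, \emph{Introduction to operator space theory}, Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
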